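# The secrecy capacity region of the degraded Gaussian multiple-access wiretap channel above 0 dB

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tekin and Yener introduced the degraded Gaussian multiple-access wiretap channel, gave an achievable region, and found the sum capacity. We prove that their region is the entire perfect-secrecy capacity region whenever each user has a signal-to-noise ratio of at least 0 dB. This holds for any number of users and any eavesdropper noise. At lower powers their region can be beaten, and we locate the transition up to an absolute constant factor. For two users we also determine the region at every level of partial secrecy, where the originally proposed formula needs two more constraints. The converse rests on a new sharp entropy inequality for sums that share Gaussian noise.

## 1. The problem and previous results

There are $K$ users with independent uniform messages $W_k$ and independent private randomness. User $k$ sends $X_k\in\mathbb R^n$ with $|X_k|^2\le nP_k$, where $P_k>0$. The receiver and the eavesdropper observe
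$$Y=\sum_{k=1}^K X_k+N_1,\qquad Z=Y+N_2 .$$
The noises are independent, white and Gaussian, with variances $a$ and $b-a$, where $0<a<b$. In the notation of [1], $a=\sigma_1^2$ and $b=\sigma_1^2+\sigma_2^2$.

For $S\subseteq[K]$ write $P_S=\sum_{k\in S}P_k$, and likewise for rate vectors. Write $W_S=(W_k)_{k\in S}$. Logarithms are natural unless bits are mentioned.

For $\delta\in[0,1]$, let $\mathcal C_\delta$ be the set of limiting rate vectors $R$ of code sequences with vanishing error probability and
$$\liminf_{n\to\infty}\tfrac1nH(W_S\mid Z)\ge\delta R_S\qquad\text{for all }S .$$
This is the collective secrecy constraint of [1], in its usual asymptotic form. The set $\mathcal C_1$ is the *secrecy capacity region*.

With $C(x)=\frac12\log(1+x)$, put
$$M(S)=C\Big(\frac{P_S}{a}\Big),\qquad L(S)=C\Big(\frac{P_S}{b+P_{S^c}}\Big),\qquad F(S)=M(S)-L(S),$$
$$\mathcal G=\{R\ge0:\ R_S\le F(S)\ \text{ for all }S\}.$$

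**Previous results.** Tekin and Yener [1, 2] showed that $\mathcal G\subseteq\mathcal C_1$ and that the sum capacity is $F([K])$. Their outer bound for a proper subset $S$ contains the differential entropies of the inputs. It equals $F(S)$ only after the i.i.d. Gaussian values are substituted, so it is not a matching converse for general codes.

Ekrem and Ulukus [4] bounded the individual rates of the two-user channel to within half a bit. Tang, Liu, Spasojević and Poor [5] obtained a bound of the same quality for the wiretap channel with a helper. To my knowledge, $\mathcal C_1$ was known exactly only when every $P_k\ge b-a$, in which case $\mathcal G$ is the simplex cut out by the sum rate.

The missing step is to show that no structured signal hides the users in $S$ better than Gaussian noise does. This cannot be taken for granted: in non-degraded channels, structured codes beat Gaussian codes by an unbounded amount [6].

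## 2. New results

Let $Q_k=\sum_{j\ne k}P_j$.

**Theorem 1 (capacity region).**

**(a)** If $P_k\ge a$ for every $k$, then $\mathcal C_1=\mathcal G$. More generally, $\mathcal C_1=\mathcal G$ if every user satisfies at least one of
$$P_k\ge b-a,\qquad P_k(b-a)\ge a^2,\qquad P_k(Q_k+b-a)\ge270a^2. \tag{1}$$

**(b)** If $K\ge2$ and some user has $P_k<b-a$ and $P_k(Q_k+b-a)<a^2/2$, then $\mathcal C_1$ is strictly larger than $\mathcal G$.

**(c)** For all parameters, every $R\in\mathcal C_1$ satisfies $R_S\le F(S)+\frac14\log\frac43$ for all $S$. The additive term is less than $0.104$ bit.

If $P_k\ge a$, one of the first two conditions in (1) holds, so the general statement in (a) contains the first one.

Parts (a) and (b) show that the optimality of $\mathcal G$ is governed by the minimum of $P_k(Q_k+b-a)/a^2$ over users with $P_k<b-a$. The region is optimal when this minimum is at least $270$, and suboptimal when it is below $1/2$. Also, the uniform condition $P_k\ge a$ cannot be weakened to $P_k\ge ca$ for any $c<1/2$: apply (b) with $K=2$, $P_1=P_2=ca$, and $b-a$ slightly above $ca$.

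**Theorem 2 (partial secrecy).** Let $K=2$, and suppose each user satisfies one of the conditions (1). For every $\delta\in[0,1]$, the region $\mathcal C_\delta$ consists of the $R\ge0$ such that
$$R_S\le M(S),\qquad \delta R_S\le F(S)\qquad(S\subseteq[2]), \tag{2}$$
$$\delta R_1+R_2\le M([2])-L(\{1\}),\qquad R_1+\delta R_2\le M([2])-L(\{2\}). \tag{3}$$

Theorem 2 of [1] asserts that (2) alone is achievable. This is false in general. Take the example $P_1=10$, $P_2=5$, $a=1$, $b=8$, $\delta=\frac12$ of [1]. The point $R=(C(10),C(5/11))$ satisfies (2). It has $R_1+\delta R_2\approx1.865$ bits, while (3) allows only about $1.823$. Xu, Yang, Wong and Caire [7] found mixed constraints of this kind in an inner bound for confidential and open messages. Here they are proved necessary.

Both theorems follow from the next inequality. Throughout, $B$ is a standard Brownian motion in $\mathbb R^n$, independent of the inputs.

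**Theorem 3 (shared-noise inequality).** Let $0<a\le b$, $P>0$ and $Q\ge0$. Assume one of the following:

1. $P(b-a)\ge a^2$;
2. $P\le a$ and $P(Q+b)\ge270a^2$.

Then for every $n$ and all independent $U,V\in\mathbb R^n$ with $\mathbb E|U|^2\le nP$ and $\mathbb E|V|^2\le nQ$,
$$I(U;U+B_a)-I(U;U+V+B_b)\le n\Big[C\Big(\frac Pa\Big)-C\Big(\frac P{Q+b}\Big)\Big]. \tag{4}$$
White Gaussian inputs of full power attain equality.

The left side of (4) is
$$h(U+B_a)+h(V+B_b)-h(U+V+B_b)-h(B_a).$$
The first two terms together contain noise of variance $a+b$, while the third contains only $b$. For this reason the entropy power inequality does not give the sharp bound.

Our proof uses the score-projection and heat-flow method of Stam and Barron [8, 9]. It also uses the variance-drop idea of Artstein, Ball, Barthe and Naor [10] and Madiman and Barron [11]. The usual variance-drop lemma requires each independent summand to carry total weight at most one. The key point here is that the shared Gaussian noise may carry weight greater than one, provided the unshared noise carries correspondingly less.

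## 3. Proof of Theorem 3 under condition 1

For random vectors write $\langle\xi,\eta\rangle=\mathbb E[\xi\cdot\eta]$ and $\|\xi\|^2=\langle\xi,\xi\rangle$. Translations do not change (4), and centering does not increase power. We therefore assume $\mathbb EU=\mathbb EV=0$.

### 3.1 Reduction to relative entropy

For $s,t,\tau>0$ define
$$Y_1=U+B_s,\qquad Y_2=V+B_t,\qquad Y_0=U+V+B_\tau,$$
$$T_1=P+s,\qquad T_2=Q+t,\qquad T_0=P+Q+\tau .$$
The same Brownian motion is used in all three sums.

Let $p_i$ be the density of $Y_i$. Put $\rho_i=-\nabla\log p_i(Y_i)$ and $J_i=\mathbb E[\rho_i\rho_i^{\mathsf T}]$. We use the standard identities
$$\rho_1=\frac{\mathbb E[B_s\mid Y_1]}{s},\quad \rho_2=\frac{\mathbb E[B_t\mid Y_2]}{t},\quad \rho_0=\frac{\mathbb E[B_\tau\mid Y_0]}{\tau},\quad \mathbb E[\rho_iY_i^{\mathsf T}]=I. \tag{5}$$
Set $g_i=T_i\rho_i-Y_i$. These vectors are centered, and
$$\operatorname{Cov}g_i=T_i^2J_i-2T_iI+\operatorname{Cov}Y_i. \tag{6}$$

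Write $x_1(s),x_2(t),x_0(\tau)$ for the quantities $\|g_i\|^2$. Write $d_1(s),d_2(t),d_0(\tau)$ for the relative entropies
$$d_i=D\big(Y_i\,\|\,\mathcal N(0,T_iI)\big)=\frac n2\log(2\pi T_i)+\frac{\mathbb E|Y_i|^2}{2T_i}-h(Y_i). \tag{7}$$

By de Bruijn's identity [8, 9], the derivative of $h(Y_i)$ in its noise variance is $\frac12\operatorname{tr}J_i$. With (6) this gives $d_i'=-x_i/(2T_i^2)$. Since $h(Y_i)$ is at least the entropy of its noise, (7) also shows that $d_i\to0$ as the noise variance tends to infinity. Therefore
$$2d_1(a)=\int_a^\infty\frac{x_1(s)\,ds}{(P+s)^2},\quad 2d_2(b)=\int_b^\infty\frac{x_2(t)\,dt}{(Q+t)^2},\quad 2d_0(b)=\int_b^\infty\frac{x_0(\tau)\,d\tau}{(P+Q+\tau)^2}. \tag{8}$$

Let $A_1=P+a$, $A_2=Q+b$ and $A_0=P+Q+b$. By (7), the left side of (4) minus its right side equals
$$d_0(b)-d_1(a)-d_2(b)+\frac{\mathbb E|U|^2-nP}{2}\Big(\frac1{A_1}-\frac1{A_0}\Big)+\frac{\mathbb E|V|^2-nQ}{2}\Big(\frac1{A_2}-\frac1{A_0}\Big).$$
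The last two terms are nonpositive. It is thus enough to prove
$$d_0(b)\le d_1(a)+d_2(b). \tag{9}$$

If $Q=0$, then $V=0$, and (9) holds with no further condition because $d_0(b)=d_1(b)\le d_1(a)$. This is the classical single-user wiretap bound.

### 3.2 A variance-drop lemma

We use Mehler's formula in the following form. For $s\le\tau$, conditioning on $B_s$ maps a Hermite polynomial of degree $j$ in $B_\tau/\sqrt\tau$ to $(s/\tau)^{j/2}$ times the same polynomial in $B_s/\sqrt s$. In particular,
$$\big\|\mathbb E[\psi(B_\tau)\mid B_s]\big\|^2\le\frac s\tau\|\psi(B_\tau)\|^2\qquad\text{if }\mathbb E\psi(B_\tau)=0. \tag{10}$$

**Lemma 4.** Let $s,t\le\tau$. Then
$$g_0=\mathbb E[g_1+g_2\mid Y_0]. \tag{11}$$
If moreover $u,v\in(0,1]$ and $us+vt\le\tau$, then
$$x_0(\tau)\le\frac{x_1(s)}u+\frac{x_2(t)}v. \tag{12}$$

*Proof.* By (5), $g_1=\mathbb E[PB_s/s-U\mid Y_1]$. The difference $Y_0-Y_1=V+B_\tau-B_s$ is independent of $(U,B_s)$, so we may add $Y_0$ to this conditioning. Also $\mathbb E[B_s/s\mid U,V,B_\tau]=B_\tau/\tau$. Hence
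$$\mathbb E[g_1\mid Y_0]=\mathbb E[PB_\tau/\tau-U\mid Y_0].$$
Likewise $\mathbb E[g_2\mid Y_0]=\mathbb E[QB_\tau/\tau-V\mid Y_0]$. Adding these and using (5) gives (11).

Now define
$$\phi_0=\mathbb E[g_0\mid B_\tau],\qquad \phi_1=\mathbb E[g_0\mid U,B_\tau]-\phi_0,\qquad \phi_2=\mathbb E[g_0\mid V,B_\tau]-\phi_0 .$$
Since $U,V,B_\tau$ are independent, these are projections of $g_0$ onto mutually orthogonal subspaces. Thus $\sum_i\|\phi_i\|^2\le\|g_0\|^2$.

Put $\psi_1=\mathbb E[g_0\mid U,B_s]$ and $\psi_2=\mathbb E[g_0\mid V,B_t]$. Then
$$\psi_1=\mathbb E[\phi_0\mid B_s]+\mathbb E[\phi_1\mid U,B_s].$$
The second summand has conditional mean zero given $B_s$, so the two summands are orthogonal. The same holds for $\psi_2$. As $\phi_0$ is centered, (10) gives
$$\|\psi_1\|^2\le\frac s\tau\|\phi_0\|^2+\|\phi_1\|^2,\qquad \|\psi_2\|^2\le\frac t\tau\|\phi_0\|^2+\|\phi_2\|^2 .$$
The assumptions on $u,v$ now imply $u\|\psi_1\|^2+v\|\psi_2\|^2\le\|g_0\|^2$. By (11) and Cauchy–Schwarz,
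$$\|g_0\|^2=\langle\psi_1,g_1\rangle+\langle\psi_2,g_2\rangle\le\|g_0\|\Big(\frac{\|g_1\|^2}u+\frac{\|g_2\|^2}v\Big)^{1/2}.\qquad\square$$

### 3.3 Integration

For $r\ge0$ choose
$$s=a+rA_1,\quad t=b+rA_2,\quad \tau=b+rA_0,\qquad u=\frac{A_1}{A_0},\quad v=\frac{A_2}{A_0}.$$
Then $s,t\le\tau$ and $u,v\le1$. Expanding gives
$$A_0(\tau-us-vt)=\big[P(b-a)-a^2\big]+r\big[2P(Q+b-a)-a^2\big].$$
Under condition 1 both brackets are nonnegative. Lemma 4 therefore yields
$$\frac{x_0(\tau)}{A_0}\le\frac{x_1(s)}{A_1}+\frac{x_2(t)}{A_2}.$$
Integrate this against $dr/(1+r)^2$ over $[0,\infty)$. Since $T_i=(1+r)A_i$, the three integrals are exactly those in (8). This proves (9). $\square$

This case suffices for all our results at 0 dB and above.

## 4. Proof of Theorem 3 under condition 2

At low power we treat the Hermite component of degree one separately.

**Lemma 5.** Let $s\le t=\tau$ and $T_2\ge4P$. Put $\beta=(T_0/T_2)^2$. Then
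$$x_0(\tau)\le\beta\,x_2(\tau)+\Big(1+\frac{12s}P+\frac{5s^2T_2}{4P\tau^2}\Big)x_1(s).$$

*Proof.* For $i=1,2$ let $\nu_i=\mathbb E[g_i\rho_i^{\mathsf T}]=T_iJ_i-I$, a symmetric matrix. By (5), the degree-one Hermite components of $\mathbb E[g_1\mid B_s]$ and $\mathbb E[g_2\mid B_\tau]$ are $\nu_1B_s$ and $\nu_2B_\tau$. Consequently, for every orthogonal projection $\Gamma$ of $\mathbb R^n$,
$$\|s\Gamma\nu_1\|_{\rm F}^2\le s\|\Gamma g_1\|^2, \tag{13}$$
where $\|\cdot\|_{\rm F}$ is the Frobenius norm.

The last identity in (5) shows that $J_2$ is invertible. Linear regression of $g_2$ on $\rho_2$ gives
$$\operatorname{Cov}g_2\succeq\nu_2J_2^{-1}\nu_2=T_2\,\nu_2^2(I+\nu_2)^{-1}. \tag{14}$$

Let $\Pi$ project onto the eigenspaces of $s\nu_1$ with eigenvalue greater than $P/2$. Let $m$ be its rank, and put $\Pi'=I-\Pi$. We bound $g_0$ separately on the two subspaces.

*The range of $\Pi$.* Since $\rho_0=\mathbb E[\rho_2\mid Y_0]$, we have $J_0\preceq J_2$. From (6), $\beta\ge1$ and $T_0/T_2\le5/4$, we get
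$$\operatorname{Cov}g_0-\beta\operatorname{Cov}g_2\preceq\operatorname{Cov}U+\frac{2PT_0}{T_2}I\preceq\operatorname{Cov}U+\frac{5P}2I .$$
Equation (6) also gives $\operatorname{Cov}U=PI+\operatorname{Cov}g_1-T_1\nu_1$. As $T_1\ge s$, it follows that
$$\operatorname{tr}(\Pi\operatorname{Cov}U)\le mP/2+\|\Pi g_1\|^2 .$$
By (13), $mP^2/4\le s\|\Pi g_1\|^2$. Combining these bounds,
$$\|\Pi g_0\|^2\le\beta\|\Pi g_2\|^2+\|\Pi g_1\|^2+3Pm\le\beta\|\Pi g_2\|^2+\Big(1+\frac{12s}P\Big)\|\Pi g_1\|^2. \tag{15}$$

*The range of $\Pi'$.* Put $\xi=\|\Pi'g_1\|$ and $\eta=\|\Pi'g_2\|$. Given $B$, the vectors $g_1$ and $g_2$ are independent. Expand their conditional means in Hermite polynomials. The constant terms vanish, and degrees two and higher carry a factor at most $s/\tau$ by Mehler's formula. Hence
$$\langle\Pi'g_1,\Pi'g_2\rangle\le\operatorname{tr}(s\Pi'\nu_1\nu_2)+\frac s\tau\xi\eta .$$

The eigenvalues $z$ of $\nu_2$ exceed $-1$. With $z_+=\max(z,0)$, split $\nu_2=H_1+H_2$ spectrally according to
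$$z=\frac{z_+^2}{1+z_+}+\frac z{1+z_+}.$$
The first summand and the square of the second both lie in $[0,\,z^2/(1+z)]$. So $H_1\succeq0$, and by (14) both $\operatorname{tr}(\Pi'H_1)$ and $\|\Pi'H_2\|_{\rm F}^2$ are at most $\eta^2/T_2$.

Use $s\Pi'\nu_1\preceq(P/2)\Pi'$ for the $H_1$ term, and use (13) with Cauchy–Schwarz for the $H_2$ term. This gives
$$\operatorname{tr}(s\Pi'\nu_1\nu_2)\le\frac P{2T_2}\eta^2+\sqrt{\frac s{T_2}}\,\xi\eta .$$
Put $c=\sqrt{s/T_2}+s/\tau$. By (11),
$$\|\Pi'g_0\|^2\le\xi^2+\Big(1+\frac P{T_2}\Big)\eta^2+2c\,\xi\eta\le\Big(1+\frac{2P}{T_2}\Big)\eta^2+\Big(1+\frac{T_2c^2}P\Big)\xi^2 .$$
Now $1+2P/T_2\le\beta$ and $c^2\le5s/T_2+5s^2/(4\tau^2)$. Adding (15) proves the lemma. $\square$

To prove (9), rescale so that $a=1$. Then $P\le1\le b$ and $A_2\ge270/P$, so $T_2\ge4P$ for all $\tau\ge b$. Define
$$\alpha(\tau)=\frac{25}P+\frac{5(Q+\tau)}{P\tau^2},\qquad s(\tau)=1+\int_b^\tau\frac{9\alpha(z)}{(Q+z)^2}\,dz .$$
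Both $\sup_{\tau\ge b}s'(\tau)$ and $\int_b^\infty s'(\tau)\,d\tau$ are at most $9(25+5)/(PA_2)\le1$. Thus $1\le s(\tau)\le\min(2,\tau)$, and the coefficient of $x_1$ in Lemma 5 is at most $\alpha(\tau)$. Since $\alpha/T_0^2\le s'/9\le s'/(P+s)^2$, the lemma gives
$$\frac{x_0(\tau)}{(P+Q+\tau)^2}\le\frac{x_2(\tau)}{(Q+\tau)^2}+\frac{x_1(s(\tau))\,s'(\tau)}{(P+s(\tau))^2}.$$
Integrating over $\tau\ge b$ and using (8) proves (9). This completes the proof of Theorem 3. $\square$

## 5. Proofs of Theorems 1 and 2

### 5.1 Converses

These arguments use only the expected power constraints $\mathbb E|X_k|^2\le nP_k$.

Fix a nonempty set $S$ and put
$$U=\sum_{k\in S}X_k,\qquad V=\sum_{k\notin S}X_k,\qquad P=P_S,\qquad Q=P_{S^c}.$$
The vectors $U,V$ are independent. By independence of the users, their centered versions have second moments at most $nP$ and $nQ$.

Let $Y_S=U+N_1$. Then $W_S\to U\to Y_S\to Y\to Z$ is a Markov chain. Fano's inequality gives
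$$H(W_S\mid Z)\le H(W_S\mid Y)+I(U;Y_S\mid Z)=I(U;Y_S)-I(U;Z)+o(n). \tag{16}$$
For $S=[K]$, the case $Q=0$ of (4) gives $\delta R_{[K]}\le F([K])$.

**The subset bounds.** Assume each user satisfies one of the conditions (1). We show that $\delta R_S\le F(S)$, in three cases.

*Case $P\ge b-a$.* Here $F([K])-F(S)=C\big(Q/(a+P)\big)-C(Q/b)\le0$. The sum-rate bound therefore implies the claim.

*Case $P(b-a)\ge a^2$.* Apply Theorem 3, condition 1, to (16).

*Case $P<\min\{b-a,\ a^2/(b-a)\}$.* Then $P<a$, and any $k\in S$ must satisfy the third condition in (1). The function $x(P_{[K]}+b-x)$ increases on $[0,P]$, because $2P\le P_{[K]}+b$. So $P(Q+b)\ge P_k(Q_k+b)\ge270a^2$. Apply Theorem 3, condition 2, to (16).

This proves the converse in Theorem 1(a). Together with the ordinary multiple-access converse, it also proves (2).

**Theorem 1(c).** The first two cases above did not use (1), so only the third needs attention. Put $b'=a+a^2/P>b$. Raising the eavesdropper's noise variance to $b'$ can only increase the right side of (16), and condition 1 then applies. Hence
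$$R_S-F(S)\le C\Big(\frac P{Q+b}\Big)-C\Big(\frac P{Q+b'}\Big)\le C\Big(\frac P{a+P}\Big)-C\Big(\frac P{b'}\Big).$$
The second step uses $b>a+P$ and the fact that $z\mapsto C(P/z)$ is convex and decreasing. With $x=P/a$, the last expression equals
$$\frac12\log\frac{1+2x}{1+x+x^2}.$$
Since $4(1+x+x^2)=(1+2x)^2+3\ge2\sqrt3\,(1+2x)$, this is at most $\frac14\log\frac43$.

**The mixed bounds (3).** Independence of the users and degradedness give
$$I(X_1,X_2;Y\mid W_1,W_2)\ge I(X_1;Y\mid W_1,W_2)\ge I(X_1;Y\mid W_1)\ge I(X_1;Z\mid W_1).$$
Therefore, up to $o(n)$,
$$\begin{aligned}
n(\delta R_1+R_2)&\le I(W_1,W_2;Y)-I(W_1;Z)\\
&\le I(X_1,X_2;Y)-I(X_1;Z)\\
&=\big[I(X_1,X_2;Y)-I(X_1,X_2;Z)\big]+I(X_2;Z\mid X_1)\\
&\le nF([2])+nC(P_2/b)=n\big[M([2])-L(\{1\})\big].
\end{aligned}$$
The other bound is symmetric.

### 5.2 Achievability

We use the random coding method of [1, 2], with an explicit rate allocation. Note that $M$ is submodular, and that $L(S)=C(P_{[K]}/b)-C(P_{S^c}/b)$ is supermodular.

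**Lemma 6.** Let $R\ge0$. Suppose there are vectors $r,q$ such that, for all $S$ and $k$,
$$r_S\ge L(S),\quad r_{[K]}=L([K]),\quad q_S\le M(S),\quad q_k\ge\max\{R_k,\ \delta R_k+r_k\}.$$
Then $R\in\mathcal C_\delta$.

*Proof.* We measure rates in bits and ignore rounding. We have $r_S\le L([K])-L(S^c)=C(P_S/b)$. Thus $r$ lies in the eavesdropper's multiple-access region, and $q$ lies in the receiver's.

Multiply $R,r,q$ by $1-\varepsilon$. Draw independent Gaussian codebooks with variances just below $P_k$, so that both sets of multiple-access constraints hold strictly.

Index user $k$'s codeword by $nq_k$ uniform bits. The first $nR_k$ bits are its message, and the rest are private randomness. Call the last $nr_k$ bits $D_k$, and call all the other bits $E_k$. Then $E_k$ includes the first $n\delta R_k$ message bits. Write $D=(D_k)$ and $E=(E_k)$.

By the random coding theorem for the Gaussian multiple-access channel [12], the receiver can decode all the bits. By the same theorem, the eavesdropper can decode $D$ when given $E$. Averaged over codebooks,
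$$I(E;Z)=I(E,D;Z)-I(D;Z\mid E)\le nL([K])-n(1-\varepsilon)L([K])+o(n).$$
By Markov's inequality, we can fix codebooks for which the leakage is $O(\varepsilon n)$, while the probabilities of a decoding error and of a power violation vanish.

Replace each violating codeword by zero. This affects an event of vanishing probability, so it changes $H(E\mid Z)$ by $o(n)$. Finally, $H(W_S\mid Z)\ge n\delta R_S-I(E;Z)$. Let $\varepsilon\to0$. $\square$

**Theorem 1(a).** Frank's sandwich theorem [13] states that if a supermodular set function lies below a submodular one, and both vanish on $\emptyset$, then an additive set function lies between them. For $R\in\mathcal G$, it gives $r$ with
$$L(S)\le r_S\le M(S)-R_S\qquad\text{for all }S.$$
Decrease the coordinates of $r$ in turn until each belongs to a set with $r_S=L(S)$. By supermodularity, such sets are closed under unions. Hence $r_{[K]}=L([K])$, and Lemma 6 applies with $q=R+r$.

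**Theorem 2.** Let $R$ satisfy (2) and (3). Put
$$w_1=\min\{M(\{1\}),\ M([2])-R_2\}-\delta R_1,$$
and define $w_2$ symmetrically. Then $w_k\ge L(\{k\})$. By (2) and the subadditivity of $M$, the two minima sum to at least $M([2])$. So
$$w_1+w_2\ge M([2])-\delta(R_1+R_2)\ge L([2])\ge L(\{1\})+L(\{2\}).$$
Choose $r_k\in[L(\{k\}),w_k]$ with $r_1+r_2=L([2])$, and set $q_k=\max\{R_k,\delta R_k+r_k\}$. Then $q_k\le M(\{k\})$, and each of the four possible values of $q_1+q_2$ is at most $M([2])$. Lemma 6 applies. $\square$

### 5.3 Proof of Theorem 1(b)

Let $k$ be the user in the hypothesis. For $S\supsetneq\{k\}$,
$$F(S)-F(\{k\})=C\Big(\frac{P_{S\setminus k}}{a+P_k}\Big)-C\Big(\frac{P_{S\setminus k}}{b+P_{S^c}}\Big)>0 .$$
Also $F(S)>0$ for every nonempty $S$. So at the point with $R_k=F(\{k\})$ and all other rates zero, every nonempty $S\neq\{k\}$ has a strict constraint.

Define $A_0,A_1,A_2$ as in Section 3, with $(P,Q)=(P_k,Q_k)$. On alternate channel uses, use the powers
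$$(P_k,Q_k)\pm\varepsilon(A_1^2,A_2^2),$$
scaling the other users proportionally. Average powers are unchanged. Treating two uses as one, Section 5.2 applies with $M$ and $L$ replaced by their averages over the two power vectors.

We have $2F(\{k\})=\log\big(A_1A_2/(aA_0)\big)$. Its second derivative in the chosen direction is
$$\frac{A_1^2+A_2^2}{A_0^2}\big(A_1^2+A_2^2-A_0^2\big)=\frac{A_1^2+A_2^2}{A_0^2}\big(a^2-2P_k(Q_k+b-a)\big)>0 .$$
For small $\varepsilon$, the averaged bound on $R_k$ therefore exceeds $F(\{k\})$, while the other constraints remain strict. This gives an achievable point outside $\mathcal G$. $\square$

## 6. Two non-degraded channels

**Corollary 7 (helping interferer).** Consider the channel of [5],
$$Y=X_1+\sqrt\gamma\,X_2+N,\qquad Z=\sqrt\kappa\,X_1+X_2+N',$$
with unit noise variances, in which user 2 is an independent helper with no message. Suppose $0<\kappa<1$, $P_1\ge\kappa/(1-\kappa)$, and either $\gamma=0$ or $\gamma\ge1+P_1$. Then the secrecy capacity is
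$$C(P_1)-C\Big(\frac{\kappa P_1}{1+P_2}\Big).$$

*Proof.* This rate is achievable for these $\gamma$ by [5, Theorem 3]. For the converse, give $X_2$ to the receiver. Only the marginal channels matter, so we may take $N'=\sqrt\kappa N+N''$, with $N''$ independent of variance $1-\kappa$. Then (16) holds with $U=\sqrt\kappa X_1$, $V=X_2$, $a=\kappa$ and $b=1$. Condition 1 of Theorem 3 reads $\kappa P_1(1-\kappa)\ge\kappa^2$, which is the hypothesis. $\square$

**Corollary 8 (orthogonal links).** Suppose the receiver observes $Y_k=X_k+N^{(k)}$ for each $k$, with independent noises of variances $a_k$. Suppose the eavesdropper observes $Z=\sum_kX_k+N$, with noise variance $b$. If $P_k(b-a_k)\ge a_k^2$ for all $k$, the secrecy capacity region is
$$\Big\{R\ge0:\ R_S\le\sum_{k\in S}C(P_k/a_k)-L(S)\ \text{ for all }S\Big\}.$$

For $K=2$, this is the Gaussian two-way wiretap channel of [3] with non-adaptive encoders.

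*Proof.* Achievability follows as in Section 5.2, with $M(S)=\sum_{k\in S}C(P_k/a_k)$. For the converse, write $X_S=(X_k)_{k\in S}$. Independence and $a_k<b$ give
$$I(X_S;Z\mid W_S)\le\sum_{k\in S}I(X_k;X_k+N\mid W_k)\le\sum_{k\in S}I(X_k;Y_k\mid W_k).$$
Hence, by Fano's inequality and up to $o(n)$,
$$nR_S\le\sum_{k\in S}I(W_k;Y_k)-I(W_S;Z)\le\sum_{k\in S}\Big[I(X_k;Y_k)-I\big(X_k;Z\mid (X_j)_{j\in S,\,j<k}\big)\Big].$$
Apply Theorem 3 to each bracket, with $U=X_k$ and $V$ the sum of the other unconditioned inputs. The subtracted Gaussian terms telescope to $nL(S)$. $\square$

## 7. What remains open

When some user fails all three conditions in (1), we determine the constraints on $\mathcal C_1$ only to within $0.104$ bit. Theorem 1(b) shows that power control helps in part of that range. We do not know whether Gaussian signalling with power control is optimal throughout it. We also do not determine $\mathcal C_\delta$ for $K\ge3$ and $0<\delta<1$, or the region of the general non-degraded channel.

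## References

1. E. Tekin and A. Yener, "The Gaussian multiple access wire-tap channel with collective secrecy constraints," *Proc. ISIT*, 2006. arXiv:cs/0605023.
2. E. Tekin and A. Yener, "The Gaussian multiple access wire-tap channel," *IEEE Trans. Inf. Theory* 54, 2008. arXiv:cs/0605028.
3. E. Tekin and A. Yener, "The general Gaussian multiple-access and two-way wiretap channels: achievable rates and cooperative jamming," *IEEE Trans. Inf. Theory* 54, 2008. arXiv:cs/0702112.
4. E. Ekrem and S. Ulukus, "On the secrecy of multiple access wiretap channel," *Proc. Allerton Conference*, 2008.
5. X. Tang, R. Liu, P. Spasojević and H. V. Poor, "Interference assisted secret communication," *IEEE Trans. Inf. Theory* 57, 2011. arXiv:0908.2397.
6. X. He and A. Yener, "Providing secrecy with structured codes: tools and applications to two-user Gaussian channels," arXiv:0907.5388.
7. H. Xu, T. Yang, K.-K. Wong and G. Caire, "Achievable regions and precoder designs for the multiple access wiretap channels with confidential and open messages," arXiv:2107.14163.
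8. A. J. Stam, "Some inequalities satisfied by the quantities of information of Fisher and Shannon," *Information and Control* 2, 1959.
9. A. R. Barron, "Entropy and the central limit theorem," *Ann. Probab.* 14, 1986.
10. S. Artstein, K. Ball, F. Barthe and A. Naor, "Solution of Shannon's problem on the monotonicity of entropy," *J. Amer. Math. Soc.* 17, 2004.
11. M. Madiman and A. Barron, "Generalized entropy power inequalities and monotonicity properties of information," *IEEE Trans. Inf. Theory* 53, 2007. arXiv:cs/0605047.
12. T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed., Wiley, 2006, Chapter 15.
13. A. Frank, "An algorithm for submodular functions on graphs," *Ann. Discrete Math.* 16, 1982.
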